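\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}_2}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\H{{\mathcal H}}
\def\T{{\mathcal T}}
\def\e{\varepsilon}
\def\de{\delta}
\def\tch#1#2{{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Schottky form and Prym varieties]{The Schottky form in genus 5 and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the value of the Schottky form $F_5$ at a curve of genus 5 is an explicit non-zero multiple of the value of $F_4$ at any of its Prym varieties. This follows from Riemann's theta formula and the Schottky-Jung relations by a short computation with finite sums. Since a general abelian fourfold is a Prym, we obtain a simple proof of the theorem of Grushevsky and Salvati Manni that $F_g$ does not vanish identically on $\M_g$ for any $g\ge5$. We also recover the description of the zeros of $F_5$ as the trigonal locus.
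\end{abstract}
\maketitle

\section{Introduction}
\subsection*{The Schottky form and the superstring measure}

The Schottky form of genus $g$ is the modular form of weight 8
$$
 F_g:=2^g\sum_m\theta_m^{16}-\Big(\sum_m\theta_m^8\Big)^2,
$$
where $m$ runs over the theta characteristics. It is zero for $g\le3$, and for $g=4$ it cuts out the closure of the locus of Jacobians \cite{I2,I3}. Belavin, Knizhnik and Morozov, and later D'Hoker and Phong, were led by string theory to conjecture that $F_g$ vanishes on the moduli space of curves $\M_g$ in every genus; see \cite{GSM} for the history. The main theorem of Grushevsky and Salvati Manni \cite[Theorem 15]{GSM} is that this fails for all $g\ge5$. They apply it to the chiral superstring measure, through a separate computation which identifies the cosmological constant of the genus 5 ansatz with a non-zero multiple of $F_5$. Our subject is the non-vanishing theorem; we neither use nor reprove that computation.

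\subsection*{Earlier proofs}

The argument of \cite{GSM}, as amended in the erratum, expands $F_5$ to first order along a family of curves acquiring a non-separating node. The first order term is a sum of two contributions, one from the variation of the period matrix and one from the Fourier-Jacobi expansion. One has to show that they do not cancel, and this is done using Igusa's theorem on the divisor of $F_4$ and the geometry of canonical curves of genus 4. Codogni and Shepherd-Barron \cite{CSB} study the same degeneration for arbitrary modular forms, using Yamada's correction of Fay's variational formula; for $F_5$ they again conclude by Igusa's theorem. A different argument, due to Gaberdiel and Volpato \cite{GV}, compares traces of Casimir operators in the conformal field theories of $E_8\oplus E_8$ and $D_{16}^+$. For a proof based on vertex operator algebras and their higher genus partition functions see also Carpi and Codogni \cite[\S11]{CC}.

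\subsection*{Summary of results}

We evaluate $F_5$ exactly on every smooth curve, instead of expanding it near the boundary. If $\tau$ is a period matrix of a curve of genus 5, $\Pi$ is the corresponding Prym period matrix, and $\kappa\ne0$ is the constant in the Schottky-Jung relations, then
\begin{equation}\label{intro}
 F_5(\tau)=-124\,\kappa^8F_4(\Pi).
\end{equation}
Pryms are dense among abelian fourfolds and $F_4$ is not the zero form, so the theorem for $g=5$ follows at once.

The idea is to regard $F_g$ as the member $Q_0$ of a family of expressions $Q_a$ indexed by the points $a$ of order at most two. For $a\ne0$, the Schottky-Jung relations turn $Q_a$ into the Schottky form of a Prym, while Parseval's identity gives $\sum_{a\ne0}Q_a=-(2^g+1)Q_0$. It remains to see that in genus 5 the terms of this sum are all equal. We do so by applying one elementary step four times, starting from the symmetry of $p^2+q^2+r^2-2pq-2qr-2rp$.

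The proof needs no variational formula for periods, no Fourier-Jacobi expansion, no information on the zero locus of $F_4$, and no conformal field theory. The classical facts it does need are stated in section 2.

Several of the ideas have precedents. Summing Riemann's relations against characters is Igusa's method in \cite{I2}, and it is combined with the Schottky-Jung relations in \cite{GSM} to compute the cosmological constant. The genus 4 part of our argument reproves an identity of Igusa (remark \ref{igusa}). The symmetry in lemma \ref{flat} is a scalar analogue of the symmetry of iterated Schottky-Jung substitutions used by Donagi \cite{Do}. The problem of explaining the zeros of $F_5$ by means of Pryms is raised in \cite[Remark 18]{GSM}. To our knowledge, the identity (\ref{intro}) and the resulting proof are new.

\section{Notations}

Let $\H_g$ be the Siegel upper half-space, $\Gamma_g=\operatorname{Sp}(g,\Z)$ the modular group, and $\A_g=\H_g/\Gamma_g$. The period matrices of smooth curves of genus $g$ form a $\Gamma_g$-invariant subset $\T_g\subset\H_g$.

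A characteristic is a $2\times g$ matrix $m=\tch\e\de$ with entries $0,1$, regarded as an element of $\F^{2g}$. We put
$$
 \theta_m(\tau,u):=\sum_{n\in\Z^g+\e/2}\exp\big(\pi i\,n\cdot\tau n+2\pi i\,n\cdot(u+\de/2)\big)
$$
and $\theta_m=\theta_m(\tau):=\theta_m(\tau,0)$. The constant $\theta_m$ is zero if $m$ is odd, that is, if $\e\cdot\de$ is odd. The symplectic pairing of $m=\tch\e\de$ and $n=\tch\alpha\beta$ is $e(m,n):=(-1)^{\e\cdot\beta+\de\cdot\alpha}$. We write $e_j$ for the standard basis vectors and $\eta_j:=\tch0{e_j}$. Note that if $\e_j=1$, then one of $m$ and $m+\eta_j$ is odd.

We call a function $x:\F^{2h}\to\C$, $m\mapsto x_m$, \emph{self-dual} if it vanishes at the odd characteristics and
$$
 x_m=2^{-h}\sum_n e(m,n)x_n\qquad\text{for all }m.
$$

We use the following classical results.

\smallskip\noindent
\textbf{(A) Riemann's theta formula} \cite[Ch.~IV]{I1}. For any $\tau\in\H_g$ and $u,v\in\C^g$, the function
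$$
 m\mapsto\theta_m(\tau,0)\,\theta_m(\tau,u)\,\theta_m(\tau,v)\,\theta_m(\tau,u+v)
$$
is self-dual. (This is the quartic formula at the quadruple $(0,u,v,-u-v)$, which Riemann's substitution leaves fixed.)

\smallskip\noindent
\textbf{(B) The transformation formula} \cite[Ch.~V]{I1}. The group $\Gamma_g$ acts on $\F^{2g}$ by affine maps, whose linear parts fill out $\operatorname{Sp}(g,\F)$. For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ one has
$$
 \theta_{\gamma m}(\gamma\tau)=\zeta(\gamma,m)\det(C\tau+D)^{1/2}\,\theta_m(\tau),\qquad \zeta(\gamma,m)^8=1.
$$
If $\gamma$ lies in the subgroup $\Gamma_{g-k}$ acting on the last $g-k$ coordinates, then it acts only on the last $g-k$ columns of $m$, and $\zeta(\gamma,m)$ depends only on these columns. (This is read off from the usual formula for the multiplier, since the first $k$ rows and columns of $B$ and $C$ vanish.)

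\smallskip\noindent
\textbf{(C) The Schottky-Jung relations} \cite{FR}, \cite[\S5]{Mu}. Let $\tau\in\T_g$. The Prym variety of the unramified double cover defined by $\eta_1$ has a period matrix $\Pi\in\H_{g-1}$ such that
$$
 \theta\tch{0&\e}{0&\de}(\tau)\;\theta\tch{0&\e}{1&\de}(\tau)=\kappa\;\theta\tch\e\de(\Pi)^2
$$
for all $\tch\e\de\in\F^{2g-2}$, with a constant $\kappa\ne0$ independent of $\e,\de$.

\smallskip\noindent
\textbf{(D) Wirtinger's theorem} \cite{Wi}, see also \cite{Be}. The Prym varieties of unramified double covers of smooth curves of genus 5 are Zariski dense in $\A_4$.

\section{The Schottky form of a curve and of its Prym}

For a function $z:\F^{2h}\to\C$ and $a\in\F^{2h}$, we set
$$
 Q_a(z):=2^h\sum_m z_mz_{m+a}-\Big(\sum_m e(m,a)z_m\Big)^2.
$$
Thus $F_g=Q_0(z)$ for $h=g$ and $z_m=\theta_m^8$. We say that $z$ is \emph{balanced} if $Q_a(z)$ has the same value for all $a\ne0$.

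\begin{lm}\label{parseval}
{\rm (i)} If $z$ is balanced, then $Q_0(z)=-(2^h-1)Q_a(z)$ for all $a\ne0$.

{\rm (ii)} If $h=1$ and $z$ vanishes at the odd characteristic, then $z$ is balanced.
\end{lm}
\begin{proof}
(i) By the orthogonality of characters,
$$
 \sum_aQ_a(z)=2^h\Big(\sum_mz_m\Big)^2-2^{2h}\sum_mz_m^2=-2^hQ_0(z).
$$
So the $2^{2h}-1$ equal terms with $a\ne0$ add up to $-(2^h+1)Q_0(z)$.

(ii) Given $a\ne0$, let $p,q$ be the values of $z$ at the two even characteristics differing by $a$, and let $r$ be its value at the third. Then $Q_a(z)=4pq-(p+q-r)^2$, which is symmetric in $p,q,r$.
\end{proof}

For $x:\F^{2h}\to\C$ with $h\ge2$, define $x^\flat:\F^{2h-2}\to\C$ by
$$
 x^\flat\tch\e\de:=x\tch{0&\e}{0&\de}\;x\tch{0&\e}{1&\de},
$$
and put
$$
 R(x):=2^h\sum_mx_mx_{m+\eta_1}x_{m+\eta_2}x_{m+\eta_1+\eta_2}-\Big(\sum_me(m,\eta_2)x_mx_{m+\eta_1}\Big)^2.
$$
We denote by $x^2$ the pointwise square of $x$.

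\begin{lm}\label{flat}
Let $x$ be self-dual. Then
\begin{itemize}
\item[(i)] $Q_{\eta_1}(x^2)=4Q_0(x^\flat)$;
\item[(ii)] if $x^\flat$ is balanced, then $Q_{\eta_1}(x^2)=-(2^{h-1}-1)R(x)$;
\item[(iii)] $R(x)$ does not change when $\eta_1$ and $\eta_2$ are interchanged.
\end{itemize}
\end{lm}
\begin{proof}
Using self-duality twice, we get for any $a,b$
\begin{equation}\label{swap}
\begin{aligned}
 \sum_me(m,a)x_mx_{m+b}&=2^{-h}\sum_{m,n}e(m,a)e(m+b,n)x_mx_n\\
 &=\sum_ne(n,b)x_nx_{n+a}.
\end{aligned}
\end{equation}
The case $(a,b)=(\eta_2,\eta_1)$ proves (iii).

Let $\bar m$ be $m=\tch\e\de$ with its first column deleted. The product $x_mx_{m+\eta_1}$ is zero if $\e_1=1$, and equals $x^\flat_{\bar m}$ if $\e_1=0$. Each $\bar m$ comes from exactly two characteristics with $\e_1=0$. Hence (\ref{swap}) for $(a,b)=(\eta_1,0)$ gives $\sum_me(m,\eta_1)x_m^2=2\sum_nx_n^\flat$, and so
$$
 Q_{\eta_1}(x^2)=2^{h+1}\sum_n(x^\flat_n)^2-4\Big(\sum_nx^\flat_n\Big)^2=4Q_0(x^\flat).
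$$
This is (i). The same two-to-one count gives $R(x)=4Q_{\bar\eta_2}(x^\flat)$, so (ii) follows from (i) and lemma \ref{parseval}(i).
\end{proof}

We apply these lemmas to products of eight theta constants. For $\tau\in\H_g$, $0\le k\le3$ and $h=g-k\ge1$, define a function $z^{(k)}(\tau)$ on $\F^{2h}$ by
$$
 z^{(k)}(\tau)\tch\e\de:=\prod_{\alpha\in\F^k}\theta\tch{0&\e}{\alpha&\de}(\tau)^{2^{3-k}}.
$$
It vanishes at the odd characteristics, and $z^{(0)}_m=\theta_m^8$.

\begin{prop}\label{step}
Let $U\subset\H_g$ be $\Gamma_g$-invariant, and suppose that $k\le2$ and $h=g-k\ge2$. If $z^{(k+1)}(\tau)$ is balanced for all $\tau\in U$, then so is $z^{(k)}(\tau)$, and
\begin{equation}\label{descent}
 Q_0\big(z^{(k)}(\tau)\big)=-4(2^h-1)\,Q_0\big(z^{(k+1)}(\tau)\big).
\end{equation}
\end{prop}
\begin{proof}
Write $z=z^{(k)}$, and define $x(\tau)$ by the same product with the exponent $2^{2-k}$. Then $x^2=z$ and $x^\flat=z^{(k+1)}$.

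\emph{The function $x$ is self-dual.} Apply (A) with $(u,v)$ equal to $(0,0)$, $(e_1/2,0)$ or $(e_1/2,e_2/2)$, for $k=0,1,2$ respectively. The resulting function on $\F^{2g}$ vanishes unless the first $k$ entries of the top row are zero, and its value at $\tch{0&\e}{\alpha&\de}$ is $x\tch\e\de$ for each of the $2^k$ choices of $\alpha$. Its self-duality therefore reads $x_m=2^{k-g}\sum_ne(m,n)x_n$, as required.

\emph{We have $Q_{\eta_1}(z)=Q_{\eta_2}(z)$ on $U$.} By lemma \ref{flat}(ii),
$$
 Q_{\eta_1}(z(\tau))=-(2^{h-1}-1)R(x(\tau))\qquad\text{for all }\tau\in U.
$$
Interchanging the coordinates $k+1$ and $k+2$ preserves $U$, and its only effect on $x$ and $z$ is to interchange the first two columns of their argument. This replaces $Q_{\eta_1}$ by $Q_{\eta_2}$ on the left, and by lemma \ref{flat}(iii) it leaves the right side unchanged.

\emph{The function $z$ is balanced on $U$.} Let $\gamma\in\Gamma_h\subset\Gamma_g$ act on the last $h$ coordinates, and let $L$ be the linear part of its action on $\F^{2h}$. By (B), the eight factors of $z_m$ all acquire the same eighth root of unity, so $z_{\gamma m}(\gamma\tau)=\det(C\tau+D)^4z_m(\tau)$. Since $e(\gamma m,La)=\pm e(m,a)$ with a sign independent of $m$, it follows that
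$$
 Q_{La}(z(\gamma\tau))=\det(C\tau+D)^8\,Q_a(z(\tau)).
$$
Any two distinct, non-zero, orthogonal vectors $a,b$ are carried to $\eta_1,\eta_2$ by some $L$, and thus $Q_a(z)=Q_b(z)$ on $U$. As $h\ge2$, any two non-zero vectors are orthogonal to a common non-zero vector. Hence $z$ is balanced.

Now (\ref{descent}) follows from lemmas \ref{parseval}(i) and \ref{flat}(i).
\end{proof}

\begin{thm}\label{prym}
For any $\tau\in\T_5$, with $\Pi$ and $\kappa$ as in {\rm (C)}, we have
$$
 F_5(\tau)=-124\,\kappa^8F_4(\Pi).
$$
\end{thm}
\begin{proof}
First let $g=4$. By lemma \ref{parseval}(ii), $z^{(3)}$ is balanced on $\H_4$. Applying proposition \ref{step} for $k=2,1,0$, we find that $z^{(0)}$ is balanced on $\H_4$.

Now let $g=5$. The fourth power of (C) says that $z^{(1)}(\tau)=\kappa^4z^{(0)}(\Pi)$, so $z^{(1)}$ is balanced on $\T_5$. Proposition \ref{step} with $U=\T_5$ and $k=0$ then gives
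$$
 F_5(\tau)=-4\cdot31\,Q_0\big(z^{(1)}(\tau)\big)=-124\,\kappa^8F_4(\Pi).\qedhere
$$
\end{proof}

\begin{rem}\label{igusa}
Let $r_1,r_2,r_3$ be the values of $z^{(3)}$ at the three even characteristics, in genus 4. The three instances of (\ref{descent}) combine to
$$
 F_4=-20160\,(r_1^2+r_2^2+r_3^2-2r_1r_2-2r_2r_3-2r_3r_1).
$$
This is the identity of Igusa \cite{I2} relating $F_4$ to Schottky's original expression.
\end{rem}

\section{The generic non-vanishing of $F_g$ along $\T_g$}

It is classical that $F_4$ is not the zero function on $\H_4$, and we recall the verification. One has $F_g=2^{2g}(\Theta_{D_{16}^+}-\Theta_{E_8\oplus E_8})$, where $\Theta_\Lambda$ is the genus $g$ theta series of the lattice $\Lambda$ \cite{I2}. One Fourier coefficient of $\Theta_\Lambda$ in genus 4 counts the ordered quadruples of roots whose mutual inner products all equal 1. For $E_8\oplus E_8$ there are $480\cdot56\cdot27\cdot16$ of them. For $D_{16}^+$ the four roots $\pm e_i\pm e_j$ must have a signed coordinate in common, and there are $32\cdot30\cdot28\cdot26\cdot24$. Only the second number is divisible by 13.

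\begin{thm}[Grushevsky and Salvati Manni]\label{main}
For every $g\ge5$, the restriction of $F_g$ to $\T_g$ is not identically zero.
\end{thm}
\begin{proof}
The condition $F_4\ne0$ defines a non-empty Zariski open subset of $\A_4$. By (D), it contains the Prym variety of a double cover of a smooth curve of genus 5. Choose a symplectic basis on this curve for which the cover is the one defined by $\eta_1$, and let $\tau$ be the period matrix. Then $F_5(\tau)\ne0$ by theorem \ref{prym}.

For $g>5$ we use induction. If $\tau\in\T_{g-1}$ and $t\in\H_1$, then the block diagonal matrix $\tau\oplus t$ is the period matrix of a curve with an elliptic tail, so it lies in the closure of $\T_g$. The theta constants of $\tau\oplus t$ are products of those of $\tau$ and of $t$, and the latter tend to $1,1,0,0$ as $t\to i\infty$. Thus $F_g(\tau\oplus t)\to4F_{g-1}(\tau)$. If $F_g$ vanished on $\T_g$, then $F_{g-1}$ would vanish on $\T_{g-1}$.
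\end{proof}

Theorem \ref{prym} also locates the zeros of $F_5$, which were determined in \cite{GSM} from results on the slopes of divisors on $\overline{\M_5}$. Here, and only here, we use Igusa's theorem \cite{I3} that the zero locus of $F_4$ is the closure of the locus of Jacobians.

\begin{cor}
The zero set of $F_5$ in $\M_5$ is the closure of the locus of trigonal curves.
\end{cor}
\begin{proof}
By Recillas \cite{Re}, the Pryms of a trigonal curve are Jacobians. Hence $F_5$ vanishes at trigonal curves, by theorem \ref{prym}.

Conversely, let $X$ be a general point of a component of the zero set. By theorem \ref{main} this component has dimension 11, so $X$ is neither hyperelliptic nor bielliptic. By theorem \ref{prym}, every Prym of $X$ is a limit of Jacobians of dimension 4, and therefore has a singular theta divisor. Suppose that $X$ is not trigonal. For a curve of genus 5 that is not hyperelliptic, bielliptic or trigonal, Mumford \cite[\S7]{Mu} shows that the Prym theta divisor of $(X,\eta)$ can be singular only if $X$ has an even theta characteristic $N$ with $h^0(N)>0$ and $N\otimes\eta$ even. In particular, our component is a component of the theta-null divisor. A general point of such a component has exactly one even $N$ with $h^0(N)>0$, by Teixidor i Bigas \cite{Te}. Choosing $\eta$ with $N\otimes\eta$ odd gives a contradiction.
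\end{proof}

\end{document}
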